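# Flatness and splitting below the maximal first Betti number

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $(M,o)$ is a connected, complete, noncompact $n$-manifold with $\mathrm{Ric}\ge0$ and $n\ge2$. Let $(\tilde M,\tilde o)$ be its universal cover and $\Gamma=\pi_1(M)$. Put
$$V(x,r)=\operatorname{vol}B_r(x),\qquad V(r)=V(o,r),\qquad \Gamma(r)=\{\gamma\in\Gamma:d(\tilde o,\gamma\tilde o)\le r\}.$$

Ye [Y1] proved that $b_1(M)=n-1$ forces $M$ to be flat. He deduced this from the bound $\#\Gamma(R)=o(R^{n-1})$ for nonflat $M$. The best subsequent results known to me are the following.

* **Orbit growth.** If $\#\Gamma(R)\asymp R^l$ with $l>n-2$, and $\tilde M$ has Euclidean volume growth, then $M$ is flat (Pan–Ye [PY]). Ye [Y2] removed the two-sided bound but kept the Euclidean volume growth.
* **Betti numbers.** If an asymptotic cone properly contains $\mathbb R^{k-1}$, then $b_1\le n-k$, and equality implies flatness [PY, Theorem A]. If a cone contains a line and $b_1=n-2$, then $M$ is flat [PY, Theorem B]. If $\mathbb Z^{n-2}\subset\Gamma$, then $\tilde M$ splits off $\mathbb R^{n-2}$ (Cucinotta–Magnabosco–Semola [CMS]; see also [HH]). For $b_1=n-3$ there are examples with $\mathrm{Ric}>0$.
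* **Slow volume growth.** If $V(r)=O(r)$, which holds when $b_1=n-1$ [An], then $\Gamma$ is finitely generated [So] and virtually $\mathbb Z^j$ [NPZ1], and $\tilde M$ splits off $\mathbb R^j$ [HH]. Navarro–Pan–Zhu [NPZ2] proved virtual abelianness assuming both sublinear diameter growth and $\limsup_{r\to\infty}V(sr)/V(r)=o(s^2)$.

We go further in all three directions. Each of Theorems A, B and C implies Ye's Betti number theorem.

**Theorem A.** *If $\limsup_{R\to\infty}\log\#\Gamma(R)/\log R>n-2$, then $M$ is flat with an $(n-1)$-dimensional soul.*

Thus Ye's bound $o(R^{n-1})$ improves to $O(R^{n-2+\epsilon})$ for every $\epsilon>0$, with no extra hypothesis. The exponent $n-2$ is attained by the product of $T^{n-2}$ with a paraboloid.

**Theorem B.** *Let $k\le2$. If some asymptotic cone of $M$ contains $\mathbb R^k$ and $b_1(M)\ge n-1-k$, then $M$ is flat.*

The case $k=0$ is Ye's, and $k=1$ is Pan–Ye's. The case $k=2$ is new and answers [PY, Question 1.5]. The statement fails for every $k\ge3$, by products of tori with Schwarzschild metrics [PY].

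Write $\tilde M=\mathbb R^k\times N$, where $N$ contains no line. Then $\Gamma$ acts on each factor.

**Theorem C.**

1. *If $\liminf_{r\to\infty}\log V(r)/\log r<2$, every finitely generated subgroup of $\Gamma$ has bounded orbits in $N$, and so is virtually $\mathbb Z^j$ with $j\le k$.*
2. *If $\limsup_{r\to\infty}\log V(r)/\log r<2$, the same holds for $\Gamma$ itself. In particular, $\Gamma$ is finitely generated, it is finite if $\mathrm{Ric}>0$ somewhere, and every class in $H^1(M;\mathbb R)$ contains a parallel form. Moreover, either $M=\mathbb R\times(\text{compact})$ or $M$ has sublinear diameter growth.*

The exponent $2$ is sharp: there are examples with $\mathrm{Ric}>0$, $\Gamma=\mathbb Z$ and quadratic volume growth (see [NPZ2]). The volume hypothesis of [NPZ2] implies that of (2), by iteration. So (2) contains Theorems A and B of that paper, answers its Question 1.3, and shows that the example sought in its Question 1.1 does not exist. We do not settle the endpoint versions of Theorems A and C, namely the bound $O(R^{n-2})$ and the hypothesis $V=o(r^2)$.

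The proofs rest on two new results that do not involve $\Gamma$.

**Theorem D.** *If $R_i\to\infty$ and $(R_i^{-1}M,o)$ converges to a space of rectifiable dimension $k$, then $\liminf\log V(R_i)/\log R_i\ge k$.*

For rectifiable dimension, this settles the problem studied in [Y3] under a conic-at-infinity hypothesis.

**Theorem E.** *If $\mathbb R^2$ is an asymptotic cone of $M$, then either $M=\mathbb R^2\times(\text{compact})$, or some asymptotic cone is $\mathbb R^2\times Z$ with $Z$ not a point.*

## 2. Standard tools

We write $\operatorname{av}_B$ for the average over $B$. Limits are pointed measured Gromov–Hausdorff limits with unit balls normalized to have mass one. We pass to subsequences freely.

Ricci limit spaces here are $\mathrm{RCD}(0,n)$. Almost every point has tangent cone $\mathbb R^k$ for a single $k$, the rectifiable dimension, and the isometry group is a Lie group [CC, CN]. Geodesics do not branch [De]. A noncompact limit of dimension one is a line or a half-line [KL].

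A harmonic map $u:B_r(x)\to\mathbb R^k$, with Gram matrix $G=(\langle\nabla u_a,\nabla u_b\rangle)$, is *$\delta$-splitting* if
$$\operatorname{av}_{B_r(x)}\big(|G-\mathrm{Id}|+r^2|\operatorname{Hess}u|^2\big)\le\delta .$$
For $\delta\le1$ this gives $|\nabla u|\le C$ on $B_{r/2}(x)$. We use the following form of almost splitting [CC, BPS].

**(S)** A limit of $\mathrm{RCD}(0,n)$ spaces $(X_i,x_i)$ splits off $\mathbb R^k$ if and only if there are maps $u_i$, vanishing at $x_i$, that are $o(1)$-splitting on $B_r(x_i)$ for each fixed $r\ge1$. Such maps subconverge to the projection onto $\mathbb R^k$. On manifolds, Bochner's formula shows that the averages of $\mathrm{Ric}(\nabla u_i,\nabla u_i)$ also tend to zero.

Doubling and the Poincaré inequality give, for concentric balls,
$$\operatorname{av}_{B_r}|\phi-\operatorname{av}_{B_R}\phi|\le C\sum_{s=2^{-j}R\in[r,R]}s\,\big(\operatorname{av}_{B_s}|\nabla\phi|^2\big)^{1/2}.\tag{2.1}$$
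With $\tilde V(r)=\operatorname{vol}B_r(\tilde o)$, [Y1, Theorem 4] and doubling give
$$\#\Gamma(r)\asymp\tilde V(r)/V(r).\tag{2.2}$$
Finally, $\Gamma$ has a nilpotent subgroup of finite index, even if it is not finitely generated [KW].

## 3. Proof of Theorem D

Let $p_t$ be the heat kernel and $\mu_t=p_t(o,\cdot)\operatorname{vol}$.

**Proposition 3.1.** *For $\eta>0$ and $0<r\le R$,*
$$\int\log\frac{V(R)}{V(x,\sqrt{rR})}\,d\mu_{R^2}(x)\le\frac12\log\frac{V(R)}{V(r)}+\eta\log\frac Rr+C(n,\eta).$$

*Proof.* We use the Gaussian estimates [LY, Gr]. For $j=0,1$ and small $\epsilon>0$,
$$t^j|\partial_t^jp_t|+t^{j+\frac12}|\nabla\partial_t^jp_t|\le \frac{C_\epsilon e^{-d^2/((4+\epsilon)t)}}{V(x,\sqrt t)},\qquad p_t\ge\frac{e^{-d^2/((4-\epsilon)t)}}{C_\epsilon V(x,\sqrt t)}.\tag{3.1}$$
Put $t=e^{2\tau}$, $s=e^{2\sigma}$, and
$$f=-\log p_t(o,\cdot),\quad P=2t\operatorname{Hess}f,\quad \rho(x)=p_s(x,x),\quad \kappa=-\partial_\sigma\log\rho\in[0,C],$$
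$$S(\tau)=\int f\,d\mu_t,\qquad U(\tau,\sigma)=S(\tau)+\int\log\rho\,d\mu_t .$$
Then $S=\log V(e^\tau)+O(1)$, and
$$U=\int\log\frac{V(e^\tau)}{V(x,e^\sigma)}\,d\mu_t+O(1),\qquad U(\tau,\tau)=O(1),\qquad \partial_\sigma U=-\int\kappa\,d\mu_t.\tag{3.2}$$
We will bound $(\partial_\tau+\frac12\partial_\sigma)U$.

When working at a single time we rescale to $t=1$. Let $W$ denote $C(n)e^{d(o,\cdot)^2/100}$, where the constant may change. Then $\int W^4d\mu_1\le C$. By (3.1), each fixed power of $|\nabla f|$, $|\Delta f|$ and $|\nabla\partial_tf|$ is at most $W$. The local Bochner estimate
$$\int_{B_1(x)}|\operatorname{Hess}p|^2\le C\int_{B_2(x)}\big(|\nabla p|^2+|\Delta p|^2\big)$$
gives $\int|P|^2d\mu_1\le C$. Since $\Delta f=\partial_tf+|\nabla f|^2$, we also have $|\nabla\Delta f|\le W(1+|P|)$.

**Step 1: entropy.** We have $S'=2t\int|\nabla f|^2d\mu_t=2t\int\Delta f\,d\mu_t\in[0,n]$. The entropy formula [Ni] reads
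$$S''=2S'-2\int\big(|P|^2+4t^2\mathrm{Ric}(\nabla f,\nabla f)\big)d\mu_t .$$
Hence
$$\int_{\log r}^{\log R}\!\!\int|P|^2d\mu_t\,d\tau\le\log\frac{V(R)}{V(r)}+C.\tag{3.3}$$

**Step 2: a formula for $\partial_\tau U$.** This is a commutator computation in the style of [AT]. The use of $p_s(x,x)$ to detect the trace of a Hessian on a collapsed space is suggested by [BGHZ].

Let $h=p_\theta(x,\cdot)$ and $g=p_{s-\theta}(x,\cdot)$. For a compactly supported gradient field $X$, integration by parts gives
$$\frac d{d\theta}\int g\,Xh=\int\big(2\nabla X(\nabla h,\nabla g)+g\langle\nabla\operatorname{div}X,\nabla h\rangle\big).$$
The integral $\int g\,Xh$ tends to $\frac12X\rho(x)$ as $\theta\to s$. It tends to $-(\frac12X\rho+\rho\operatorname{div}X)(x)$ as $\theta\to0$. So the right side integrates over $(0,s)$ to $\operatorname{div}(\rho X)(x)$.

At $t=1$ we have $\partial_\tau U=2\int\rho^{-1}\operatorname{div}(\rho\nabla f)\,d\mu_1$. Taking $X=\nabla f$ yields
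$$\partial_\tau U=\int\langle P,\Pi\rangle\,d\mu_1+\int\langle\nabla\Delta f,Y\rangle\,d\mu_1,\tag{3.4}$$
where, with $h,g$ and their gradients evaluated at $z$,
$$\Pi(z)=\frac2{\rho(z)}\int_0^s\!\!\int J\,\nabla h\otimes\nabla g\,dx\,d\theta,\qquad Y(z)=\frac2{\rho(z)}\int_0^s\!\!\int J\,g\nabla h\,dx\,d\theta,$$
$$J(x,z)=\frac{p_1(o,x)\rho(z)}{p_1(o,z)\rho(x)}.$$

To justify this choice of $X$, put $d=d(x,z)$ and $\theta'=\min(\theta,s-\theta)$. By (3.1),
$$J\le W(z)e^{Cd^2}\Big(1+\frac d{\sqrt s}\Big)^n,\qquad \frac{|\nabla h||\nabla g|}{\rho(z)}\le\frac{C\,e^{-d^2/(5\theta')}}{\sqrt{\theta(s-\theta)}\;V(z,\sqrt{\theta'})}.\tag{3.5}$$
The second bound also holds with $g/\sqrt{s-\theta}$ in place of $|\nabla g|$. So for $s\le s_0(n)$ the integrals converge absolutely, with $|\Pi|\le W$ and $|Y|\le\sqrt s\,W$. Now use $X=\chi(f/A)\nabla f$ with a cutoff $\chi$, and let $A\to\infty$. Dominated convergence proves (3.4). Its last term is $O(\sqrt s)$.

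**Step 3: almost Euclidean points.** Let $\mathcal M$ be the compact closure of the set of normalized pointed open $n$-manifolds with $\mathrm{Ric}\ge0$. Fix a continuous $b:\mathcal M\to[0,1]$ vanishing exactly at the Euclidean spaces, and put $b(z,\sigma)=b(e^{-\sigma}M,z)$.

*Claim.* Given $\eta$ and $A$, there is $\delta>0$ such that $|\Pi(z)|^2\le\kappa(z)+\eta$ whenever $s<\delta$, $b(z,\sigma)<\delta$ and $d(o,z)\le A$.

Take any sequence of such data with $\delta\to0$. Rescale so that $s=1$, and normalize the measure. The spaces based at $z$ converge to some $\mathbb R^k$, and the heat kernels converge locally uniformly [AHT]. Since $p_s(z,z)$ is convex in $s$, we get $\kappa(z)\to k$. Also $J(\cdot,z)\to1$ locally uniformly. By (3.5) and the semigroup property,
$$\Pi(z)-\frac{2T}{\rho(z)}\to0,\qquad T=\int\nabla_zp_{1/2}(x,z)\otimes\nabla_zp_{1/2}(x,z)\,dx.$$

Fix $0<\theta<\frac12$ and let $\nu=p_\theta(z,\cdot)\operatorname{vol}$. The reverse Poincaré inequality [BGL] says
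$$2\theta\,|\nabla e^{\Delta/2}\phi|^2(z)\le\operatorname{Var}_\nu\big(e^{(1/2-\theta)\Delta}\phi\big).$$
Both sides are nonnegative quadratic forms in $\phi\in L^2$, so their Hilbert–Schmidt norms satisfy the same inequality. This gives
$$2\theta|T|\le\|K\|_{L^2(\nu\otimes\nu)},$$
where $K$ is $p_{1-2\theta}(y,y')$, centered with respect to $\nu$ in each variable.

The right side converges to its value on $\mathbb R^k$. There $K=\frac12(4\pi)^{-k/2}\,y\cdot y'+O(\theta^2)$ in $L^2(\nu\otimes\nu)$, and this has norm $(4\pi)^{-k/2}\theta\sqrt k+O(\theta^2)$. Letting $\theta\to0$ gives $\limsup|\Pi(z)|^2\le k$. The claim follows.

**Step 4: most scales are almost Euclidean.** Uniformly in $(M,o)$ and $\sigma_0\le0$,
$$\frac1L\int_{\sigma_0-L}^{\sigma_0}\int b(z,\sigma)\,d\mu_1\,d\sigma\to0\qquad\text{as }L\to\infty.\tag{3.6}$$
To see this, define $b_j(Z,z)=\operatorname{av}_{y\in B_1(z)}b(e^jZ,y)$. These functions are continuous on $\mathcal M$. They tend to zero pointwise as $j\to\infty$, because almost every point is regular.

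The Harnack inequality gives $p_1(o,y)\le Cp_2(o,z)$ when $d(y,z)\le1$. With Fubini and doubling, this gives
$$\int b(y,\sigma-j)\,d\mu_1(y)\le C\int b_j(e^{-\sigma}M,z)\,d\mu_2(z)\qquad(\sigma\le0).$$
Let $\mathbb P$ be the law of $(e^{-\sigma}M,z)$, where $\sigma$ is uniform in $[\sigma_0-L,\sigma_0]$ and $z$ has law $\mu_2$. The quantity in (3.6) is at most $j/L+C\int b_j\,d\mathbb P$. Along any sequence with $L\to\infty$, pass to a weak limit of these laws and then let $j\to\infty$. This proves (3.6).

**Step 5: conclusion.** Use $\langle P,\Pi\rangle\le\frac12(|P|^2+|\Pi|^2)$ in (3.4). Apply Step 3 with $A$ large, and use $|\Pi|\le W$ on the exceptional set. For $\sigma\le\tau-C_\eta$ we obtain
$$\big(\partial_\tau+\tfrac12\partial_\sigma\big)U\le\frac12\int|P|^2d\mu_t+\frac\eta2+C_\eta\Big(\int b(z,\sigma)\,d\mu_t\Big)^{1/2}.$$
Integrate along $\sigma=\frac12(\tau+\log r)-C_\eta-\ell$ for $\tau\in[\log r,\log R]$, and average over $\ell\in[0,L]$. By (3.6), for large $L=L(n,\eta)$ the average of the last term is at most $\eta/2$. Since $|\partial_\sigma U|\le C$, the proposition follows from (3.2) and (3.3). ∎

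*Proof of Theorem D.* Fix $\eta>0$. In a product $\mathbb R^k\times Z$ we have $m(B_1)\ge2^km(B_{1/2})$. By (S) and compactness, there is $\delta>0$ such that
$$V(x,r)\ge2^{k-\eta}V(x,r/2)\tag{3.7}$$
whenever one map to $\mathbb R^k$ is $\delta$-splitting on all $B_{r'}(x)$ with $r\le r'\le r/\delta$.

Fix $\delta'\ll\delta$. Cover almost all of a large ball in the limit by finitely many small disjoint balls centered at regular points. Choose them so that, for large $i$, the tenfold enlargements of the corresponding balls in $R_i^{-1}M$ carry $\delta'$-splitting maps to $\mathbb R^k$. By the maximal inequality, outside a fraction $C\delta'/\delta$ of each ball, these maps are $\delta$-splitting at every smaller scale.

The measures $\mu_{R_i^2}$ are tight at scale $R_i$ and are bounded by $C\operatorname{vol}/V(R_i)$. So there is $c>0$ such that, for large $i$, (3.7) holds for all $r\le cR_i$ on a set of $\mu_{R_i^2}$-measure at least $1-\eta$. On this set
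$$\log\frac{V(R_i)}{V(x,\sqrt{R_i})}\ge\frac{k-\eta}2\log R_i-O(1).$$
Everywhere, the left side is at least $-n\log(1+d(o,x)/R_i)$. Proposition 3.1 with $r=1$ now gives
$$\log V(R_i)\ge\big((1-\eta)(k-\eta)-2\eta\big)\log R_i-O(1).$$
Let $\eta\to0$. ∎

## 4. Orbits at slow scales

Call a sequence $R_i\to\infty$ *slow* if there are $c>0$ and $\alpha<2$ with
$$V(r)\ge c\,(r/R_i)^\alpha V(R_i)\qquad\text{for }1\le r\le R_i.\tag{4.1}$$

**Lemma 4.1.** *If the limit of $R_i^{-1}\tilde M$ along a slow sequence splits off $\mathbb R^l$, then so does $\tilde M$. The same holds for $M$.*

*Proof.* Write $R=R_i$. Let $u$ be $\delta_i$-splitting on $B_{4R}(\tilde o)$, with $\delta_i\to0$. The balls $B_r(\gamma\tilde o)$ overlap at most $\#\Gamma(2r)$ times. For $1\le r\le R$, (2.2) and (4.1) therefore give
$$\frac1{\#\Gamma(R)}\sum_{\gamma\in\Gamma(R)}r^2\operatorname{av}_{B_r(\gamma\tilde o)}|\operatorname{Hess}u|^2\le C\delta_i\frac{r^2V(R)}{R^2V(r)}\le C\delta_i\Big(\frac rR\Big)^{2-\alpha}.$$
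Hence some $\gamma\in\Gamma(R)$ satisfies
$$\sum_{r=2^{-j}R\in[1,R]}r\,\big(\operatorname{av}_{B_r(\gamma\tilde o)}|\operatorname{Hess}u|^2\big)^{1/2}\le C\sqrt{\delta_i}.$$
Apply (2.1) to the Gram matrix. It shows that $u\circ\gamma$ is $o(1)$-splitting on every $B_r(\tilde o)$ with $1\le r\le R$. Now apply (S) to the constant sequence $\tilde M$. For $M$, use the trivial group in place of $\Gamma$. ∎

**Lemma 4.2.** *Given a convergent slow sequence, there are $\lambda_l\to0$ such that $\lambda_lR_{i(l)}$ is slow whenever $i(l)\to\infty$ fast enough. So some tangent cone at the base point of a slow limit is again a slow limit.*

*Proof.* Let $m$ be the limit measure of $R_i^{-1}M$, and fix $\alpha<\alpha'<2$. The function $m(B_\lambda)/\lambda^{\alpha'}$ tends to infinity as $\lambda\to0$. Let $\lambda_l$ minimize it on $(0,1/l]$. For fixed $l$ and large $i$,
$$V(rR_i)\ge\tfrac12(r/\lambda_l)^{\alpha'}V(\lambda_lR_i)\qquad(1/R_i\le r\le\lambda_l).$$
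Indeed, this follows from (4.1) when $r$ is below a threshold depending on $l$, and from convergence of the measures above that threshold. ∎

Now assume that $\Gamma$ is nilpotent and $N$ is noncompact. Write $\tilde o=(0,q)$, and let $\Lambda$ be the closure of the image of $\Gamma$ in $\operatorname{Isom}(N)$. Since $N$ has no line, $N/\Lambda$ is noncompact. Consider equivariant limits
$$(R_i^{-1}N,q,\Lambda)\to(Z,z,H).$$
Here $H$ is a nilpotent Lie group preserving the limit measure. Put $\varrho=d(\cdot,Hz)$.

**Lemma 4.3.** *If $(R_i^{-1}M,o)\to([0,\infty),0)$, then each level set of $\varrho$ is an orbit, and $Hz$ is connected.*

*Proof.* The submetry $M\to N/\Lambda$ induces a pointed submetry $[0,\infty)\to Z/H$. Since $Z/H$ is noncompact, it has exactly one point at each distance from its base point. This proves the first assertion.

It follows that every $x\notin Hz$ is an interior point of a shortest geodesic to $Hz$. By nonbranching, $x$ has a unique nearest point in $Hz$. The nearest-point map $Z\to Hz$ is thus continuous and onto. ∎

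The next proposition is related to the rigidity theorems for abelian actions in [NPZ2, CMS]. The proof is different, and uses volume information only below the scale $R_i$.

**Proposition 4.4.** *Along a slow sequence, $Hz=\{z\}$.*

*Proof.* **Step 1: Lemma 4.3 applies to every slow limit.** By (4.1), $V(R_i)\le CR_i^\alpha$. By Theorem D, the limit of $R_i^{-1}M$ is a line or a half-line. If the base point were not an endpoint, Lemmas 4.2 and 4.1 would give $M=\mathbb R\times M'$. Then $M'$ is compact, since otherwise $V(r)\ge cr^2$. The Cheeger–Gromoll theorem now makes $N$ compact, contrary to assumption.

**Step 2: a homomorphism.** Suppose $Hz\ne\{z\}$. Being connected, $Hz$ meets every small sphere about $z$. After passing to a tangent cone by Lemma 4.2, we may assume that $Hz$ is unbounded. It is still connected by Step 1. So $H=H_0K$, where $K$ is the compact stabilizer of $z$ and the identity component $H_0$ is noncompact.

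Since $H$ is nilpotent, $\operatorname{Ad}(K)$ is a compact group of unipotent maps, hence trivial. Thus $K$ centralizes $H_0$. The noncompact connected nilpotent group $H_0$ has a nonzero continuous homomorphism to $\mathbb R$. This vanishes on $H_0\cap K$, so it extends to a homomorphism $\chi:H\to\mathbb R$.

**Step 3: averages of invariant functions.** For $H$-invariant $\phi\ge0$ and $0<s\le1$,
$$\operatorname{av}_{B_s(z)}\phi\le Cs^{-\alpha}\operatorname{av}_{B_4(z)}\phi.\tag{4.2}$$
Such a $\phi$ is a function of $\varrho$, and it suffices to treat continuous ones. Compose that function with $d(\cdot,\Lambda q)/R_i$. The result can be viewed on $N$, on $\tilde M$, or on $M$.

A point of $B_r(o)$ has at most $\#\Gamma(2r)$ lifts in $B_r(\tilde o)$, and at least $\#\Gamma(r)$ lifts in $B_{2r}(\tilde o)$. So (2.2) and (4.1) give, for large $i$,
$$\operatorname{av}_{B_{sR_i}(q)}\phi\le C\operatorname{av}_{B_{2sR_i}(o)}\phi\le Cs^{-\alpha}\operatorname{av}_{B_{2R_i}(o)}\phi\le Cs^{-\alpha}\operatorname{av}_{B_{4R_i}(q)}\phi.$$
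Passing to the limit proves (4.2).

**Step 4: an equivariant harmonic function.** The nilpotent group $H$ is unimodular. Choose a ray $c$ from $z$ with $\varrho(c(t))=t$. Divide $(1-d(\cdot,c))^+$ by its integral over the $H$-action. This gives a locally Lipschitz $\zeta\ge0$ with $\int_H\zeta(hx)\,dh=1$, whose support meets each set $\{\varrho\le T\}$ compactly.

The function $u_0(x)=-\int_H\chi(h)\zeta(hx)\,dh$ satisfies $u_0(hx)=u_0(x)+\chi(h)$. Hence $\langle\nabla u_0,\nabla\varrho\rangle=a(\varrho)$ for a locally bounded function $a$. Put $u=u_0-\int_0^\varrho a$. Then $u$ has the same equivariance, and $\langle\nabla u,\nabla\varrho\rangle=0$ almost everywhere.

For compactly supported $\psi\in W^{1,2}$, put $\bar\psi=\int_H\psi\circ h\,dh$. Invariance of $\nabla u$ gives
$$\int\langle\nabla u,\nabla\psi\rangle=\int\zeta\,\langle\nabla u,\nabla\bar\psi\rangle.\tag{4.3}$$
If $\psi$ is Lipschitz, then $\bar\psi$ is a Lipschitz function of $\varrho$, and the right side vanishes. So $u$ is harmonic.

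Let $E=|\nabla u|^2$, an invariant, locally bounded function. By the $\mathrm{RCD}$ Bochner inequality [Gi, BPS], $E\in W^{1,2}_{loc}$ and
$$\nabla E=2\operatorname{Hess}u(\nabla u),\qquad \Delta E\ge2|\operatorname{Hess}u|^2\ \text{ weakly}.$$
Apply (4.3) to $\psi=\zeta\phi(\varrho)E$, with $\phi$ Lipschitz of compact support. This gives $\int\zeta\phi(\varrho)\langle\nabla u,\nabla E\rangle=0$. Since $\langle\nabla u,\nabla E\rangle$ is a function of $\varrho$, it vanishes.

So $\operatorname{Hess}u(\nabla u,\nabla u)=0$. Symmetry of the Hessian then gives $2E|\operatorname{Hess}u|^2\ge|\nabla E|^2$. Therefore $\log(E+\delta)$ is subharmonic for every $\delta>0$.

**Step 5: a new line.** Apply (4.2) to $|\nabla E|^2$ and to $|\operatorname{Hess}u|^2$. Since $\alpha<2$, (2.1) gives a number $E_0\ge0$ with
$$\operatorname{av}_{B_s(z)}\big(|E-E_0|+s^2|\operatorname{Hess}u|^2\big)\to0\qquad(s\to0).\tag{4.4}$$

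We show that $E_0>0$. Let $A=1+\log(1+\sup_{B_8(z)}E)$ and $0<\delta<1$. On $B_8(z)$, the function $A-\log(E+\delta)\ge1$ is superharmonic. By the logarithmic Caccioppoli inequality, its logarithm $F_\delta$ satisfies $\int_{B_4}|\nabla F_\delta|^2\le C$, uniformly in $\delta$.

The function $E$ is positive on a subset of $B_4(z)$ of positive measure. Otherwise $u$ would be constant on the connected set $Hz$, whereas $\chi\ne0$. The Poincaré inequality thus bounds $\operatorname{av}_{B_4}F_\delta$ uniformly in $\delta$. By (2.1) and (4.2), $\operatorname{av}_{B_s}F_\delta\le C$ for all $s$ and $\delta$. Letting $s\to0$ gives $\log(A-\log(E_0+\delta))\le C$. Hence $E_0>0$.

By (4.4) and (S), every tangent cone of $Z$ at $z$ splits off a line. Lemmas 4.2 and 4.1 now show that $\tilde M$ splits off $\mathbb R^{k+1}$. This contradicts the choice of $N$. ∎

## 5. Proofs of Theorems A and C

The growth hypotheses, flatness, and boundedness of orbits are unaffected by passing to a finite cover. In proving flatness or boundedness we may therefore assume that $\Gamma$ is nilpotent.

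*Proof of Theorem A.* Suppose $M$ is not flat, so that $k\le n-2$. Choose $\beta>n-2$ such that $\#\Gamma(r)/r^\beta$ is unbounded on $[1,\infty)$. Let $R_i$ maximize $\tilde V(r)/(V(r)r^\beta)$ on $[1,i]$. Then $R_i\to\infty$, and by (2.2),
$$\#\Gamma(r)\le C(r/R_i)^\beta\,\#\Gamma(R_i)\qquad(1\le r\le R_i).$$
Bishop–Gromov on $\tilde M$ gives $V(r)\ge(r/R_i)^{n-\beta}V(R_i)$ in the same range. So $R_i$ is slow.

By Proposition 4.4, or trivially if $N$ is compact, $\Gamma(R_i)\tilde o$ lies within distance $o(R_i)$ of $\mathbb R^k\times\{q\}$. For fixed $\epsilon$ and large $i$, it is therefore covered by $C\epsilon^{-k}$ balls of radius $\epsilon R_i$. Thus
$$\#\Gamma(R_i)\le C\epsilon^{-k}\,\#\Gamma(2\epsilon R_i)\le C\epsilon^{\beta-k}\,\#\Gamma(R_i).$$
This is false for small $\epsilon$, so $M$ is flat. The orbit growth order of a flat manifold is the dimension of its soul [Y1, Proposition 4]. That dimension must be $n-1$. ∎

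*Proof of Theorem C.* (1) Choose $\alpha<2$ with $\liminf V(r)/r^\alpha=0$. The minimizers $R_i$ of $V(r)/r^\alpha$ on $[1,i]$ form a slow sequence. An unbounded orbit in $N$ of a finitely generated subgroup would have points at distance $R_i+O(1)$ from $q$. This contradicts Proposition 4.4.

A subgroup of $\Gamma$ with bounded orbits in $N$ acts properly discontinuously on $\mathbb R^k$. By Bieberbach's theorems it is virtually $\mathbb Z^j$, and it acts cocompactly on a $j$-dimensional affine subspace.

(2) If $M$ contains a line, then $M=\mathbb R\times(\text{compact})$ and $N$ is compact. Assume that $M$ contains no line. By Theorem D, all its asymptotic cones are one-dimensional.

No cone is $\mathbb R$, by the following argument from [PY]. Otherwise, join points converging to $\pm1$ by minimizing segments. Their distances $d_i$ from $o$ are negligible compared with their lengths. Also $d_i\to\infty$, since $M$ has no line. Rescaling by $d_i$ gives a cone containing a line that misses the base point. This is impossible in dimension one.

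Tangent cones at the base point of asymptotic cones are again asymptotic cones. So every cone is $([0,\infty),0)$, which is sublinear diameter growth.

Suppose that $\Lambda q$ is unbounded. Take a slow sequence $R_i$, and let $S_i$ be the least value of $d(q,\lambda q)$, $\lambda\in\Lambda$, that is at least $R_i$. Proposition 4.4 gives $S_i/R_i\to\infty$. The limit orbit at scale $S_i$ has points at distances $0$ and $1$ from the base point, and none in between. This contradicts Lemma 4.3. So $\Gamma$ has bounded orbits in $N$.

If $\mathrm{Ric}>0$ somewhere, then $k=0$ and $\Gamma$ is finite. Finally, restrict a homomorphism $\Gamma\to\mathbb R$ to the translation lattice of the invariant affine subspace. The restriction extends to a $\Gamma$-invariant constant $1$-form on that subspace. Its pullback under orthogonal projection descends to a parallel form on $M$ with the given periods. ∎

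## 6. Proofs of Theorems E and B

We use an Almgren-type frequency for harmonic maps to $\mathbb C$. The maps are renormalized at each scale, as in [ChN]. Assume:

$(*)$ No asymptotic cone of $M$ is $\mathbb R^2\times Z$ with $Z$ not a point.

Extend the metric complex bilinearly. For a complex harmonic function $w$, put
$$E=\langle\nabla w,\nabla\bar w\rangle,\qquad Q=\langle\nabla w,\nabla w\rangle,\qquad \mathcal B=\tfrac12\Delta E=|\operatorname{Hess}w|^2+\mathrm{Ric}(\nabla w,\nabla\bar w).$$
For integers $j$, let $M_j=(M,e^{-j}d,\operatorname{vol}/V(e^j))$. In $M_j$, write $\Omega_L=\{e^{-L}<d(o,\cdot)<e^L\}$. Let $e^m\Omega_L$ be the annulus with both radii multiplied by $e^m$.

Let $v$ be a complex harmonic function on a ball about $o$, with $v(o)=0$ and with linearly independent real and imaginary parts. Compose $v$ with an orientation-preserving real linear map to obtain $w_j$, normalized so that in $M_j$ the averages of $E$ and $Q$ over $\{1<d(o,\cdot)<2\}$ are $2$ and $0$. Put
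$$\varepsilon_j=\int_{B_3\subset M_j}\mathcal B[w_j].$$
If $\varepsilon_j$ is small, the Poincaré inequality gives $\int_{B_3}(|E-2|+|Q|)\le C\sqrt{\varepsilon_j}$. So $w_{j-1}$ is obtained from $ew_j$ by a linear map within $C\sqrt{\varepsilon_j}$ of a rotation, and
$$\varepsilon_{j-1}\le C\varepsilon_j.\tag{6.1}$$

**Proposition 6.1.** *Under $(*)$ there are $\delta,K,j_0,C$ with the following property. Let $j_0\le a\le b$, let $v$ be defined on $B_{3e^{b+K}}(o)$, and suppose $\varepsilon:=\max_{a\le j\le b+K}\varepsilon_j\le\delta$. Then $\varepsilon\le C\max_{b\le j\le b+K}\varepsilon_j$.*

*Proof.* We fix an integer $L=L(n)\ge20$ in Step 3. Constants $C$ may depend on $L$, but constants $C(n)$ do not.

By (S), $(*)$ and compactness, we can take $\delta$ small and $K,j_0$ large so that the following hold on $B_{e^{3L}}\subset M_j$, for $a-2L\le j\le b+2L$:

* $w_j$ is as good a measured Gromov–Hausdorff approximation to the planar ball as we wish;
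* $|\nabla w_j|\le C$, and $E-2$ and $Q$ are as small in $L^1$ as we wish;
* $\int\mathcal B\le C\varepsilon$, and hence $\int(|\nabla E|+|\nabla Q|)\le C\sqrt\varepsilon$.

All integrals below are taken within this ball. Planar annuli are connected, so chaining balls gives $L^1$ Poincaré inequalities on our annuli, with the gradient integrated over a slightly larger annulus. Put
$$Q_j=Q[w_j],\qquad \beta_j=\int_{\Omega_2\subset M_j}|\nabla Q_j|\le C\sqrt\varepsilon,\qquad \beta_j^*=\sum_{|m|\le2L}\beta_{j+m}.$$
In Steps 1–3 we fix $j\in[a,b]$.

**Step 1: changing scale.** For $|m|\le2L$, write $w_{j+m}=\lambda_m(w_j+q_m\bar w_j)$. Then $q_m$ is small, and $s_m:=-\log|\lambda_m|$ is close to $m$. We have
$$Q[w+q\bar w]=Q+2qE+q^2\bar Q.\tag{6.2}$$
For $m=1$, this has mean zero on $\{e<d(o,\cdot)<2e\}$. The Poincaré inequality gives $|q_1|\le C\beta_j$. Composing successive changes of scale gives $|q_m|\le C\beta_j^*$.

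Differentiate (6.2) and rescale. For small $\delta$ we get
$$e^{-m}\int_{e^m\Omega_2}|\nabla Q_j|\le2\beta_{j+m}+C\sqrt\varepsilon\,\beta_j^*\le3\beta_j^*.\tag{6.3}$$
Consequently
$$\int_{\Omega_{2L}}\big(|Q_j|+|\nabla Q_j|\big)\le C\beta_j^*.\tag{6.4}$$

**Step 2: the frequency.** Fix a smooth $\psi\ge0$ supported in $[2,3]$ with integral one, and let $\phi(t)=\int_t^\infty\psi$. For $w=w_j$, $t=\log|w|$ and $|s|\le L+7$, define
$$F(s)=\int\phi(t-s)\mathcal B=\frac12\int\psi(t-s)\langle\nabla E,\nabla t\rangle,$$
$$I(s)=\int\psi(t-s)E|\nabla t|^2,\qquad\omega(s)=F(s)/I(s).$$
Then $I\asymp1$ and $0\le\omega\le C\varepsilon$. The number $\omega_j:=\omega(0)$ satisfies
$$C^{-1}\varepsilon_j\le\omega_j\le C\varepsilon_{j+3}.\tag{6.5}$$

The frequency $\omega$ is unchanged when the metric or measure is rescaled. Multiplying $w$ by a constant only translates $s$. Replacing $w$ by $w+q\bar w$ changes $F$ by $O(|q|\varepsilon)$ and $I$ by $O(|q|)$. Hence
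$$\omega(s_m)=\omega_{j+m}+O(\varepsilon\beta_j^*)\qquad(|m|\le L+6).\tag{6.6}$$

Define
$$T=\operatorname{Hess}w-\omega(s)\frac{dw\otimes dw}w,\qquad D(s)=\int\psi(t-s)\big(|T|^2+\mathrm{Ric}(\nabla w,\nabla\bar w)\big)\ge0.$$
Direct computation gives
$$\Delta t=-\operatorname{Re}\frac Q{w^2},\qquad 2|\nabla t|^2=\frac E{|w|^2}+\operatorname{Re}\frac Q{w^2},$$
$$\operatorname{Hess}w(\nabla\bar w,\nabla\bar w)=\langle\nabla E,\nabla\bar w\rangle-\tfrac12\langle\nabla\bar Q,\nabla w\rangle.$$
Expanding $|T|^2$ with these identities yields
$$|\operatorname{Hess}w|^2=|T|^2+2\omega\langle\nabla E,\nabla t\rangle-2\omega^2E|\nabla t|^2+O\big(\varepsilon(|Q|+|\nabla Q|)\big).$$
By (6.4), it follows that
$$F'=D+2\omega^2I+O(\varepsilon\beta_j^*),\qquad I'=\int\psi(t-s)\operatorname{div}(E\nabla t)=2F+O(\beta_j^*).$$
The terms quadratic in $\omega$ cancel in the derivative of $F/I$, leaving
$$\omega'=D/I+O(\varepsilon\beta_j^*).\tag{6.7}$$
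With (6.6), this gives
$$\omega_j\le\omega_{j+1}+C\varepsilon\beta_j^*.\tag{6.8}$$

The bilinear Bochner formula reads
$$\tfrac12\Delta Q=\langle T,T\rangle+\mathrm{Ric}(\nabla w,\nabla w)+\omega\frac{\langle\nabla Q,\nabla w\rangle}w-\omega^2\frac{Q^2}{w^2}.$$
Since $\mathrm{Ric}\ge0$, we have $|\mathrm{Ric}(\nabla w,\nabla w)|\le\mathrm{Ric}(\nabla w,\nabla\bar w)$. So $\int\psi(t-s)|\Delta Q|\le2D+C\varepsilon\beta_j^*$. Integrate from $s_{-L-6}$ to $s_{L+6}$, using (6.6) and (6.7):
$$C^{-1}\int_{\Omega_{L+2}}|\Delta Q_j|\le\omega_{j+L+6}-\omega_{j-L-6}+C\varepsilon\beta_j^*.\tag{6.9}$$

**Step 3: an elliptic estimate.** We claim that if $L$ is large and the approximation to the plane is good enough, then
$$\beta_j\le\frac{\beta_j^*}{10L}+C\int_{\Omega_{L+2}}|\Delta Q_j|.\tag{6.10}$$

If not, take counterexamples converging to the plane, with $C\to\infty$. The functions $h_i=Q_j/\beta_j^*$ are bounded in $W^{1,1}$ by (6.4), and $\Delta h_i\to0$ in $L^1(\Omega_{L+2})$. By doubling and the Poincaré inequality, they subconverge strongly in $L^1_{loc}$ to a function $h$.

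Let $\xi$ be a real test function on the planar annulus $\Omega_{L+2}$. The function
$$\Delta(\xi\circ w)=2\xi_{w\bar w}E+2\operatorname{Re}(\xi_{ww}Q)$$
is bounded and converges in measure to $\Delta\xi$. Hence $h$ is harmonic. So $h=c\log|w|^2+f_1+\overline{f_2}$, with $f_1,f_2$ holomorphic on the annulus.

Testing $\Delta w=0$ against $\xi_w\circ w$ gives the exact identity $\int(\xi_{ww}Q+\xi_{w\bar w}E)=0$. The second term is real, so $\operatorname{Im}\int\xi_{ww}h_i=0$. In the limit, the holomorphic function $h_{ww}=-c/w^2+f_1''$ is real, hence constant. The Laurent series of $f_1''$ has no $w^{-2}$ term. Therefore $c=0$.

So the circular mean of $h$ is a constant $c_0$. By (6.3), the mean oscillation of $h$ on each of $e^{\pm L}\Omega_1$ is at most $C(n)$. Each nonzero Fourier mode of $h$ is a combination of $r^{l}$ and $r^{-l}$ with $l\ge1$. It follows that $|h-c_0|\le C(n)e^{-L}$ on $\Omega_3$.

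We now use the interior estimate
$$\int_{\Omega_2}|\nabla g|\le C(n)\int_{\Omega_3}\big(|g|+|\Delta g|\big).$$
To obtain it, take a Cheeger–Colding cutoff $\chi$ supported in $\Omega_3$ and equal to $1$ on $\Omega_{5/2}$, and write $\chi g=e^\Delta(\chi g)-\int_0^1e^{\theta\Delta}\Delta(\chi g)\,d\theta$. In the term $\langle\nabla\chi,\nabla g\rangle$, which is supported away from $\Omega_2$, move the derivative off $g$. Then apply the Gaussian bounds for $\nabla_xp_\theta$ and $\nabla_x\nabla_yp_\theta$.

Applied to $g=h_i-c_0$, the estimate gives $\limsup\beta_j/\beta_j^*\le C(n)e^{-L}$. Choose $L$ so that this is less than $1/(10L)$. The contradiction proves (6.10).

**Step 4: summation.** Insert (6.9) into (6.10), and sum over $a\le j\le b$. The frequency terms telescope to $O(\varepsilon)$. Also
$$\sum\beta_j^*\le(4L+1)\sum\beta_j+C\sqrt\varepsilon.$$
For small $\delta$, absorption gives $\sum\beta_j^*\le C\sqrt\varepsilon$. Now (6.8) and (6.5) give
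$$\varepsilon_j\le C\varepsilon_{b+3}+C\varepsilon^{3/2}\qquad(a\le j\le b).$$
Take the maximum over $j$ and absorb the last term. ∎

*Proof of Theorem E.* Assume $(*)$, and choose integers $b_i\to\infty$ with $M_{b_i}\to\mathbb R^2$. By (S), there are harmonic functions $v_i$ with $\max_{b_i\le j\le b_i+K}\varepsilon_j\to0$.

Use downward induction on $a$. At each step, (6.1) and the previous bound give the hypothesis of Proposition 6.1, and the proposition restores the bound. We conclude that $\max_{j_0\le j\le b_i}\varepsilon_j\to0$.

The corresponding maps $w_{j_0}$ are therefore $o(1)$-splitting on every fixed ball of $M_{j_0}$. By (S), $M=\mathbb R^2\times M'$. The factor $M'$ has a point as an asymptotic cone, so it is compact. ∎

*Proof of Theorem B.* Only $k=2$ remains. If some asymptotic cone properly contains $\mathbb R^2$, then $M$ is flat by [PY, Theorem A]. Otherwise $\mathbb R^2$ is a cone, and Theorem E gives $M=\mathbb R^2\times M'$ with $M'$ compact and $b_1(M')\ge\dim M'-1$. By Cheeger–Gromoll, the universal cover of $M'$ splits off a Euclidean factor of codimension at most one. So $M'$ and $M$ are flat. ∎
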